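# A short proof that periodic orbits classify transitive pseudo-Anosov flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barthelmé, Frankel and Mann proved that a transitive pseudo-Anosov flow is determined by the free homotopy classes of its periodic orbits, together with a sign for each tree of scalloped regions. They proved the same for all Anosov-like actions on nontrivial bifoliated planes. We give a short proof of both theorems, including singular points and signs. It rests on one test: if $\alpha$ fixes a regular non-corner point, expanding the leaf $v$ and contracting the leaf $h$ without permuting their rays, then $gv$ crosses $h$ if and only if $g\alpha^n$ has a fixed point for all large $n$. The circle at infinity is not used.

## 1. Introduction

### Statements

A *bifoliated plane* is a plane $P$ with two transverse foliations, called vertical and horizontal. Leaves are properly embedded. Singularities are isolated $p$-prongs with $p\ge3$, at most one on each leaf. The plane is *trivial* if it is $\mathbb R^2$ with the coordinate foliations. We write $v(x)$ and $h(x)$ for the leaves through $x$. For a subset $X$ of a leaf, $N(X)$ is the set of leaves of the other foliation that meet $X$.

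A *ray* at $c$ is a half-leaf starting at $c$, with $c$ omitted, that contains no singular point. The *band* of a ray $r$ is $N(r)$. A *quadrant* at $c$ is a pair $(r,s)$ of adjacent rays, with $r$ horizontal and $s$ vertical. It is *full* if every leaf of $N(r)$ crosses every leaf of $N(s)$.

A *lozenge* $L=(A,B)$ is a pair of full quadrants, at two distinct *corners*, with the same bands $A=N(r)$ and $B=N(s)$. The four rays are its *sides*. This is the usual product region bounded by two perfect fits. A *tree of scalloped regions*, or simply a *tree*, is a nonempty family of lozenges, connected through shared corners, in which every side is shared by two lozenges.

Following [BFM], an action of a group $G$ preserving each foliation is *Anosov-like* if:

- **(A1)** A nontrivial element fixing a leaf fixes a point of it, and topologically expands one leaf through that point and contracts the other.
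- **(A2)** There is a dense orbit.
- **(A3)** The points fixed by nontrivial elements are dense.
- **(A4)** Each singular point is fixed by a nontrivial element.
- **(A5)** Any two leaves that are non-separated in the leaf space are fixed by a common nontrivial element.
- **(A6)** There is no totally ideal quadrilateral: a product region bounded by four leaves $l,m,l',m'$, consecutive ones making perfect fits, with $N(l)=N(l')$ and $N(m)=N(m')$.

Let $\mathcal P\subset G$ be the set of elements that have a fixed point.

**Theorem A** ([BFM]). *Let $G$ have Anosov-like actions on nontrivial bifoliated planes $P_1,P_2$, with the same set $\mathcal P$. Then there is a canonical equivariant bijection between their trees of scalloped regions. The actions are conjugate by a homeomorphism preserving the unordered pair of foliations if and only if corresponding trees have the same sign. In particular, they are conjugate if one of the planes has no tree.*

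Signs are defined in Section 5, where we also check that the definition agrees with that of [BFM].

For a flow $\psi$ on $M$, let $\mathcal P(\psi)\subset\pi_1M$ be the set of elements freely homotopic to unoriented periodic orbits. Orbit equivalences may reverse the direction of the flow.

**Theorem B** ([BFM]). *Let $\psi_1,\psi_2$ be pseudo-Anosov flows on a closed 3-manifold $M$, at least one of them transitive. An automorphism $\Theta$ of $\pi_1M$ is induced by an orbit equivalence from $\psi_1$ to $\psi_2$ if and only if $\Theta\mathcal P(\psi_1)=\mathcal P(\psi_2)$ and corresponding trees in the orbit spaces have the same sign.*

### Previous proofs and what is new

Barthelmé and Mann [BM1] proved the $\mathbb R$-covered case. To my knowledge, [BFM] contains the only proof of the general case. It classifies the dynamics of elements on the ideal circle and detects linking by a case analysis on that circle. It then recognizes convergent sequences and lozenges from linking patterns and "webs", and extends a partial conjugacy in several stages. It quotes [BM1] for skew planes. Later, [BFeM] showed that the signs are needed. The paper [BBM] simplified a related theorem of [BFM], that the action on the ideal circle determines the action on the plane.

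The theorems are not new here, but the proof is. There are three simplifications.

1. A single crossing test (Lemma 4) replaces the ideal circle and the linking analysis. It gives a crossing-preserving bijection $\phi$ between dense families of leaves.
2. A single convexity observation (Lemma 8) shows that $\phi$ preserves lozenges and their adjacency. It replaces webs and covers singular corners at no extra cost.
3. Continuity is proved in one step (Proposition 11).

The same test gives a short proof of the skew case, so [BM1] is not needed. Theorem A is proved from the axioms, elementary facts about planar foliations, and Hölder's theorem that Archimedean ordered groups are abelian. No lemma of [BFM] is assumed, and (A2) is not used.

Several ideas are borrowed. Testing geometry by fixed points of products comes from [BM1, BFM]. The use of non-corner points, and the spreading of a discontinuity through a tree, come from [BFM]. Lemmas 1, 2, 6, 7 and Proposition 12 are versions of known structure results [Ba, Fe1, Fe2, BFM], reproved here. The crossing graph is studied coarsely in [BMPZ]. Lemma 4(b) is modeled on strongly separated hyperplanes [BC], and Section 5 on recovering a linear order from a family of intervals [FG].

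## 2. Preliminaries

All statements also hold with the two foliations interchanged. A *rectangle* is a foliated product box. We use three standard facts about planar foliations.

- Two leaves cross at most once. Of three leaves crossing an arc of a leaf, the middle one separates the other two. So each $N(l)$ is *convex*: with any two leaves, it contains every leaf of their foliation that separates them. We identify convex sets of leaves crossing a nonsingular leaf with intervals of that leaf.
- A *face* of $l$ is the boundary of a component of $P\setminus l$. Leaves tending to $l$ within that component eventually cross any given transversal to that face.
- Two nonsingular vertical leaves that both cross two nonsingular horizontal leaves bound a rectangle with them.

A point or leaf is *periodic* if a nontrivial element fixes it. An element $g\ne1$ is *pure at $c$* if it fixes $c$ and every ray at $c$. It is then *positive* at $c$ if it contracts $h(c)$, and *negative* otherwise. We pass to powers freely to make elements pure. A pure element acts as a translation on each band at $c$. In particular, the fixed leaves of a nontrivial element are isolated along any transversal.

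**Lemma 1.** *A leaf contains at most one periodic point. Elements that are pure at the same point commute.*

*Proof.* Let $K$ be the group preserving a leaf $l$ and each of its ends. Each $f\ne1$ in $K$ expands or contracts $l$, and its germ at one end tells which. So the expanding elements form the positive cone of a bi-invariant total order on $K$.

Let $f$ be expanding and $f'\in K$. For large $n$, the element $f'^{-1}f^n$ maps a compact neighborhood of the fixed point of $f$ strictly over itself, so it expands. Thus the order is Archimedean and $K$ is abelian. Its nontrivial elements therefore have the same fixed point on $l$. Finally, every nontrivial element fixing $l$ has a nontrivial power in $K$. ∎

**Lemma 2.** *For any vertical arc $\sigma$ and horizontal arc $\tau$, some product $g$ of pure elements satisfies $g\sigma\cap\tau\neq\emptyset$.*

*Proof.* Let $\sigma$ meet the interior of a rectangle $R$. Choose a periodic point $p\in R$ at the same height as an interior point of $\sigma\cap R$. A high power of an element positive at $p$ stretches $\sigma$ across $R$. For any periodic $q\in R$, powers of an element positive at $q$ then bring this arc arbitrarily close to $v(q)$. So translates of $\sigma$ meet every horizontal arc in $R$, and hence every rectangle overlapping $R$. The lemma follows because the regular points form a connected set. ∎

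## 3. Fixed points detect crossings

By convexity and invariance, a quadrant at a periodic point is full as soon as one leaf of one band crosses every leaf of the other.

Call a point *good* if it is regular, periodic, and has no full quadrant. Its two leaves are also called good. They are nonsingular, by (A4) and Lemma 1. Periodic points near a good point are good, since the same four pairs of disjoint leaves show that their quadrants are not full. Planes without good points are treated in Section 6.

**Lemma 3.** *Let $\alpha$ be positive at a good point $a$, and put $v=v(a)$, $h=h(a)$.*

*(a) For every vertical leaf $w\ne v$, the interval $N(v)\cap N(w)$ is bounded in $v$.*

*(b) A leaf $m$ disjoint from $v$ is separated from $v$ by all vertical leaves close enough to $v$ on that side.*

*(c) If a leaf $m$ meets $v$, then there is an open interval of leaves that cross $\alpha^{-n}m$ for all $n\geq0$. Otherwise no leaf does so, except possibly $h$.*

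*(d) The point $a$ is the only fixed point of $\alpha$.*

*Proof.* (a) Suppose $w$ crosses all leaves far out in the band of a ray $s\subset v$. So does every leaf between $w$ and $v$. Such a leaf close to $v$ also crosses $h$, hence all of $N(s)$. This gives a full quadrant.

(b) Let $S$ be the component of $P\setminus v$ containing $m$, let $r=h\cap S$, and put $w_t=v(t)$ for $t\in r$.

First, a horizontal leaf $k$ that crosses $w_t$ for $t$ arbitrarily near $a$ must cross $v$. Indeed, fix $w_{t_0}$ crossing $k$. By (a), there are leaves $k_+,k_-$ that cross the two rays of $v$ and miss $w_{t_0}$. Then $w_{t_0}$, and so $k$, lies in the region between them. Some $w_t$ crosses all of $k_-,k,k_+$. So $k$ separates $k_-$ from $k_+$ and crosses $v$.

Hence $w_t$ misses $m$ for $t$ near $a$. It also eventually misses any closed rectangle $R\subset S$. Otherwise a horizontal leaf $k$ through $R$ would cross $v$, and points $w_t\cap k\in R$ would tend to $v\cap k\notin R$. So $w_t$ eventually misses an arc in $S$ from $m$ to $r$, and separates $m$ from $v$.

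(c) The first claim is clear if $m=v$. If $m$ crosses $v$, take the vertical leaves near $v$, which cross both $m$ and $h$.

If $m$ misses $v$, choose $u\in N(h)$ separating them. By (a) applied to $h$, only finitely many of the leaves $\alpha^{-n}u$, $n\ge0$, meet a given leaf $w\neq h$. Hence only finitely many meet a given rectangle, or a given arc from $w$ to $a$. So for large $n$, the leaf $\alpha^{-n}u$ separates $w$ from $\alpha^{-n}m$.

(d) If $\alpha c=c$, then $h(c)$ meets $v$ by (c). The crossing point is fixed, so it equals both $a$ and $c$. ∎

**Lemma 4 (crossing test).** *Let $\alpha$ be positive at $c$, put $v=v(c)$, $h=h(c)$, and let $g\in G$.*

*(a) If $(r,s)$ is a quadrant at $c$ and $gs$ crosses $r$ at $z$, then for large $n$ the elements $g\alpha^n$ have fixed points tending to $z$. If $c$ is regular, the same holds whenever $gv$ crosses $h$ at $z$.*

*(b) If $c$ is good and $gv$ misses $h$, then $g\alpha^n\notin\mathcal P$ for all large $n$.*

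*Proof.* (a) Let $R$ be a small closed rectangle about $z$. The vertical leaves through $R$ lie in $N(r)$. For large $n$, $\alpha^n$ pushes them close to $s$, and $g$ brings them back through $R$. Likewise $\alpha^{-n}g^{-1}$ maps the interval of horizontal leaves through $R$ into itself. So $g\alpha^n$ fixes a leaf in each interval, and hence a point of $R$.

If $c$ is regular, every horizontal ray is adjacent to every vertical ray. The only remaining case is $z\in\{c,gc\}$, and then $gc=c=z$ by Lemma 1.

(b) By Lemma 3(b), choose a nonsingular leaf $k\in N(v)$ separating $h$ from $gv$. Then choose a nonsingular leaf $w\in N(gh)$ separating $k$ from $gv$. Let $D\supset D'$ be the closed half-planes containing $gv$ and bounded by $k$ and $w$ respectively.

Put $f=g\alpha^n$. For large $n$, the leaf $fk$ crosses $gv$ far out, so it misses $w$ by Lemma 3(a). The half-plane $fD$ misses $gh$, which $w$ crosses. So $fD$ misses $w$, and
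$$fD\subset D'\subset D .$$
Thus any two of the horizontal leaves $f^jk$, $j\in\mathbb Z$, are separated by a vertical leaf $f^iw$, and no rectangle meets two of them. A fixed point of $f$ would lie in all of the $f^jD$ or in none. An arc from it to $k$ would then meet infinitely many $f^jk$. This is impossible, since finitely many rectangles cover the arc. ∎

Now take two actions with the same $\mathcal P$. Let $\mathcal A$ be the set of elements that are pure at a good point in each plane. For $\alpha\in\mathcal A$, let $u_i(\alpha)$ be the leaf of $P_i$ that it expands. This leaf is unique by Lemma 3(d). Put $\Gamma_i=\{u_i(\alpha):\alpha\in\mathcal A\}$, regarded as a graph in which crossing leaves are adjacent.

**Proposition 5.** *If $P_1$ has a good point, then $\mathcal A\neq\emptyset$, and $\phi(u_1(\alpha))=u_2(\alpha)$ defines an equivariant graph isomorphism $\phi\colon\Gamma_1\to\Gamma_2$.*

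*Proof.* Take $\alpha$ pure at a good point $a\in P_1$ and at some point $c\in P_2$. Name the foliations so that it is positive at both.

*We may assume that $c$ is regular.* By Lemma 2, choose a quadrant $(r,s)$ at $c$ and $g\in G$ such that $gs$ crosses $r$. By Lemma 4(a), $g\alpha^n$ has a regular fixed point in $P_2$ for large $n$. By Lemma 4(b), $gv(a)$ crosses $h(a)$ at some point $z$. So $g\alpha^n$ has a fixed point near $z$ in $P_1$. Periodic points near $z$ are good, because a power of $\alpha$ takes them near $a$. Replace $\alpha$ by a power of $g\alpha^n$, and update the notation.

Lemma 4 now gives, for all $g,g'\in G$,
$$gv(c)\text{ crosses }g'h(c)\ \Longrightarrow\ gv(a)\text{ crosses }g'h(a).\tag{1}$$

*The point $c$ is good.* Suppose $(r,s)$ is a full quadrant at $c$. Let $\beta$ be positive at a point of that quadrant near $c$. Then $\beta^jv(c)\in N(r)$ and $\beta^{-j}h(c)\in N(s)$ for $j\geq1$. By (1), every leaf $\alpha^n\beta^{-1}h(a)$ crosses both $v(a)$ and $\beta v(a)$. By Lemma 3(a), $\beta$ fixes $h(a)$ or $v(a)$. By Lemma 1, $\beta^2$ is pure at $a$ and commutes with $\alpha$. So $\alpha$ fixes $\beta^2v(c)\in N(r)$, which is absurd. Thus $\mathcal A\ne\emptyset$.

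*The graphs agree.* Let $\alpha,\beta\in\mathcal A$ be arbitrary. Each of the following conditions holds in one plane exactly when it holds in the other.

1. $gu(\alpha)$ crosses $g'u(\alpha^{-1})$. By Lemma 4, this means that $g'^{-1}g\alpha^n\in\mathcal P$ for all large $n$.
2. $gu(\alpha)=g'u(\alpha)$. By Lemmas 2 and 3(a), this means that they cross the same translates of $u(\alpha^{-1})$.
3. $u(\alpha^{-1})$ meets $u(\beta)$. By Lemmas 2 and 3(c), this means that two distinct translates of $u(\alpha)$ cross $\beta^{-n}u(\alpha^{-1})$ for all $n\ge0$.
4. $u(\alpha)=u(\beta)$. As in item 2, this means that they meet the same members of $\Gamma_i$.

Items 3 and 4 show that $\phi$ is a well-defined isomorphism. It is equivariant because $gu_i(\alpha)=u_i(g\alpha g^{-1})$. ∎

By Lemma 2, the leaves of $\Gamma_i$ are dense along every transversal, so $\Gamma_i$ is a connected bipartite graph. We may therefore name the foliations so that $\phi$ takes vertical leaves to vertical leaves.

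## 4. Lozenges

In this section $P$ is a plane with a good point.

Let $s$ be a vertical ray, and put $k_t=h(t)$ for $t\in s$. Let $\mathcal L$ be the set of vertical leaves that cross $k_t$ for all $t$ far enough along $s$. By convexity, $\mathcal L$ is an interval. For $w\in\mathcal L$, the point $w\cap k_t$ moves monotonically along $w$. It either converges or leaves every compact set. In the second case we say that $w$ *escapes*.

**Lemma 6.** *If $\mathcal L$ has more than one leaf, then one of the following holds.*

*(i) No interior leaf of $\mathcal L$ escapes, and the $k_t$ converge to a nonsingular leaf $m$ with $N(m)=\operatorname{int}\mathcal L$.*

*(ii) Some $f\ne1$ fixes every escaping leaf.*

*Proof.* If $w\cap k_t$ converges, its limit lies on a *limit leaf* $m$, and the $k_t$ approach a face $F$ of $m$. Then $J_m=N(F)$ is an open interval of non-escaping leaves of $\mathcal L$. Distinct limit leaves give disjoint intervals. Good leaves do not escape, by Lemma 3(a), so the union of these intervals is dense. If there is only one limit leaf and it is not periodic, we have (i).

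Otherwise, by (A5), some limit leaf $m$ contains a periodic point $c$. Any element pure at $c$ preserves the germ of the family $k_t$ at $m$, so it acts on $\mathcal L$ preserving order. Fix such an element $f$.

Let $m'$ be another limit leaf. By (A5) and Lemma 1, some $f'$ pure at $c$ fixes a point $c'\in m'$, and $f'$ commutes with $f$. So $f$ permutes the closed discrete set of leaves of $\mathcal L$ fixed by $f'$. It preserves their order and fixes $v(c)$, so it fixes them all, including $v(c')\in J_{m'}$. Thus $f$ preserves every interval $J_{m'}$. It therefore fixes the nowhere dense complement of their union pointwise. ∎

**Lemma 7.**

*(a) Distinct nonsingular vertical leaves $l,l'$ have $N(l)\ne N(l')$.*

*(b) A full quadrant at a periodic point $c$ belongs to a lozenge. An element pure at $c$ is pure at the other corner, with the opposite sign. We call such lozenges periodic.*

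*(c) The lozenges of a tree are periodic.*

*Proof.* (a) Suppose $N(l)=N(l')$, and apply Lemma 6 to each end of $l$. Both $l$ and $l'$ escape. In case (ii), $f$ fixes a point $c\in l$ and also the point $h(c)\cap l'$, contrary to (A1). So (i) holds at both ends. The two limit leaves then cross exactly the leaves strictly between $l$ and $l'$. With $l$ and $l'$ they bound a totally ideal quadrilateral, contrary to (A6).

(b) Let the quadrant be $(r,s)$, and let $g$ be positive at $c$. Apply Lemma 6 to $s$. Here $\mathcal L$ contains $A=N(r)$ and the escaping leaf $v(c)$. If some $w\in A$ escaped, then (ii) would hold. So $f$ would fix $v(c)$ and all the leaves $g^nw\to v(c)$, whereas its fixed leaves are isolated.

Hence $A$, being connected, lies in one interval $J_m$. The leaf $m$ is fixed by $g$, so it contains a fixed point $c'$. As $A$ is an invariant interval without fixed leaves, it is the band of a horizontal ray at $c'$. Let $s'$ be the vertical ray at $c'$ facing the $k_t$. The bands $N(s')$ and $N(s)$ share a fundamental domain for $g$, so they are equal. This gives the lozenge, and $g$ contracts $s'$.

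(c) Let $s$ be a vertical side at a corner $c$ of the tree, and apply Lemma 6 to $s$. The leaf $v(c)$ escapes and is interior to $\mathcal L$, so (ii) holds. Cross two consecutive lozenges with band $N(s)$, passing the corners $c,c',c''$. The leaf $v(c'')$ also escapes. Since $h(c)$ misses $v(c')$, we have $N(v(c))\cap N(v(c''))=N(s)$. So $f$ preserves $s$ and fixes $c$. ∎

## 5. From crossings to a conjugacy

We now prove Theorem A when one plane has a good point. By Proposition 5, both do. In this section, sets of leaves such as $N(l)$ and bands are understood to be intersected with $\Gamma_i$. By density, Lemma 7(a) remains true with this convention. Everything proved for $\phi$ also holds for $\phi^{-1}$.

**Lemma 8.** *For every leaf $m$ of $P_1$, whether in $\Gamma_1$ or not, $\phi N(m)$ is convex.*

*Proof.* Say $m$ is horizontal. Let $w,w'\in N(m)$, and let $w''\in\Gamma_1$ be a vertical leaf not in $N(m)$. It lies in a component $S$ of $P_1\setminus m$.

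Join $w$ to $w'$ in $\Gamma_1$ by running alongside $m$, with all horizontal leaves outside $S$ and all vertical leaves crossing $m$. One horizontal leaf suffices if $m$ is nonsingular. Otherwise, go around the singular point through the components other than $S$. No leaf of this path meets $w''$. Its image is a connected union of leaves missing $\phi w''$, so $\phi w''$ does not separate $\phi w$ from $\phi w'$. ∎

**Lemma 9.** *Let $L=(A,B)$ be a periodic lozenge of $P_1$, and let $g$ be pure at its corners.*

*(a) The pair $\phi L=(\phi A,\phi B)$ is a lozenge, and a positive power of $g$ is pure at its corners.*

*(b) For a corner $c$ of $L$, let $c^*$ be the corner of $\phi L$ where this power has the same sign as at $c$. As $w\in A$ tends to $v(c)$, the leaf $\phi w$ tends to $v(c^*)$. In particular, $c^*$ does not depend on $g$.*

*Proof.* (a) If $c,c'$ are the corners, then $A=N(h(c))\cap N(h(c'))$. So $\phi A$ is a $g$-invariant interval by Lemma 8, and likewise so is $\phi B$. After squaring, $g$ preserves their orders.

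Fix $k\in B$. A vertical leaf $w$ just outside $A$ crosses both $k$ and $gk$. So $\phi A$ has an endpoint $l$ on the side of $\phi w$, and $l$ crosses both $\phi k$ and $g\phi k$. Now $l$ and $gl$ are the same endpoint of $\phi A$ on $g\phi k$, so $gl=l$.

Pass to a power that is pure at the fixed point of $l$. At that point, $\phi k$ lies in a band $B_2$, and $\phi A$ contains the leaves near $l$ in an adjacent band $A_2$. By invariance and convexity, $A_2\subset\phi A$ and $B_2\subset\phi B$. So $(A_2,B_2)$ is full, and is a lozenge by Lemma 7(b). By Lemma 8 again, $\phi^{-1}A_2$ is a $g$-invariant subinterval of $A$, so it equals $A$. Likewise $\phi^{-1}B_2=B$.

(b) By equivariance, it suffices to show that a compact fundamental interval of $A$ has relatively compact image in $\phi A$. If not, there are $w_j\in A$ tending from one side to a leaf $l$ interior to the band, with $\phi w_j$ tending to an end of $\phi A$.

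Let $k\in\Gamma_1$ cross the face of $l$ on that side. Then $\phi k$ crosses $\phi w_j$ for all large $j$, hence all leaves of $\phi A$ near that end. So $k$ crosses $g^{\pm2}w_j$ for large $j$, and therefore crosses $gl$ and $g^{-1}l$.

These two leaves lie in different components of $P_1\setminus l$. If $l$ were singular, only one of its prongs would adjoin both components, whereas $k$ may cross either prong of the face. So $l$ is nonsingular and $N(l)\subset N(g^{\pm1}l)$. This gives $N(l)=N(gl)$, contrary to Lemma 7(a). ∎

### Signs

Lemma 9 matches the corners of $L$ and $\phi L$ from the inside. We now match them from the outside.

Let $(r,s)$ be the quadrant of $L$ at a corner $c$. Let $Y(c)$ be the union of the bands at $c$ other than $A$ and $B$. It is a connected subgraph of $\Gamma_1$. A path from $Y(c)$ to the corresponding set at the other corner must cross the line $r\cup\{c\}\cup s$. So it contains a leaf of $A\cup B$, since the leaves through $c$ are not good. The same holds for $\phi L$.

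Let $A'$ be the band at $c$ on the other side of $s$ from $A$, and let $k\in B$. Then
$$A\cup\big(A'\cap N(k)\big)=N(h(c))\cap N(k).$$
By Lemma 8, the image of this set is an interval of $\phi k$ that strictly contains $\phi A$. Hence $\phi Y(c)$ meets $Y(\hat c)$ for some corner $\hat c$ of $\phi L$. This corner is unique, because $\phi Y(c)$ is connected and avoids $\phi A\cup\phi B$. Consequently,
$$\phi\big(A'\cap N(k)\big)\text{ is an interval of }\phi k\text{ that abuts }\phi A\text{ at }v(\hat c).\tag{2}$$
The same argument for $\phi^{-1}$ shows that $c\mapsto\hat c$ is a bijection of corners.

**Definition.** The lozenge $L$ is *straight* if $\hat c=c^*$ at both corners. Otherwise $\hat c\neq c^*$ at both corners, and $L$ is *flipped*. The definition is symmetric in $\phi$ and $\phi^{-1}$.

Suppose that $L'=(A',B)$ is also a lozenge. By (2), $\phi L$ and $\phi L'$ share a side, and $\hat c$ is the same for $L$ and $L'$. Comparing the signs of $g$ at $c$ and $\hat c$ shows that $L$ and $L'$ are both straight or both flipped.

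A tree is connected through shared sides, since one can go around each corner, and its lozenges are periodic by Lemma 7(c). So $\phi$ induces an equivariant bijection of trees, and the lozenges of a tree $T$ are all straight or all flipped. We say that $T$ and $\phi T$ have the *same sign* if they are straight.

This agrees with [BFM]. There the planes are matched by the same rule, $w\cap k\mapsto\phi w\cap\phi k$, and the signs agree when sequences approaching a shared side from its two lozenges have images with the same limit. Take such sequences along $k\in B$. By Lemma 9(b), their images have the same limit exactly when $L$ and $L'$ are straight.

**Lemma 10.** *A flipped lozenge belongs to a tree.*

*Proof.* Let $L$ be flipped, and keep the notation above. Take $g$ positive at $c$, hence negative at $\hat c$. By (2), there is $w\in A'$ with $\phi w$ just beyond $v(\hat c)$. The leaves $g^{-n}\phi w$, $n\geq0$, move toward $v(\hat c)$, so they all cross $\phi k$. Hence all the leaves $g^{-n}w$ cross $k$.

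These leaves run to the far end of $A'$, so $k$ crosses all of $A'$. Thus $(A',B)$ is full. It is a lozenge by Lemma 7(b), and it is flipped because $L$ is. The same applies at all four sides of $L$. So the lozenges reached from $L$ by crossing sides form a tree. ∎

### Continuity

**Proposition 11.** *Suppose that no lozenge is flipped. Let $k\in\Gamma_1$ and $x\in k$. Then $\phi w\cap\phi k$ converges as $w\cap k\to x$ with $w\in N(k)$.*

*Proof.* Say $k$ is horizontal, and put $l=v(x)$. The vertical leaves near $x$ all cross a second leaf $k'\in\Gamma_1$. So their images stay in a bounded part of $\phi k$, by Lemma 3(a). It remains to show that there is only one limit point.

*Case 1: $l$ is not periodic.* Let $w_j\to l$ along $k$. We claim that
$$N(l)=\{k'\in\Gamma_1: k'\text{ crosses }w_j\text{ for all large }j\}.\tag{3}$$
The inclusion $\subset$ holds because $l$ is nonsingular. Conversely, for such a $k'$ the points $w_j\cap k'$ are bounded, by Lemma 3(a). They accumulate on a leaf equal to or non-separated from $l$, and by (A5) that leaf is $l$.

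Pass to a subsequence along which $\phi w_j$ tends to a leaf $l'$ from one side. By (3), $\phi N(l)$ consists of the leaves that cross all leaves close enough to $l'$ on that side. If $l'$ were periodic, an element $g$ pure at its periodic point would preserve this set. Then $N(gl)=N(l)$, so $gl=l$ by Lemma 7(a), a contradiction.

So $l'$ is not periodic, and (3) in $P_2$ gives $N(l')=\phi N(l)$. By Lemma 7(a), this determines $l'$.

*Case 2: $l$ contains a periodic point $c$.* Choose a vertical ray $s$ at $c$ whose closure contains $x$, and put $B=N(s)$. The vertical leaves close enough to $x$ cross $h(c)$ and any given leaf of $B$.

Suppose there are two limit points, and choose $w\neq l$ with $\phi w$ strictly between them. By Lemma 8, $w$ crosses $h(c)$ and every leaf of $B$. So $w$ lies in a band $A$ adjacent to $s$, and $(A,B)$ is full, hence a lozenge. In particular $c$ is not good, so $l\notin\Gamma_1$ and $k\in B$.

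This lozenge is straight. By Lemma 9(b), leaves tending to $l$ within $A$ have images tending to $v(\hat c)$. By (2), leaves tending to $l$ from the other side have images beyond $v(\hat c)$. So no leaf of $\phi A$ lies between two limit points. This contradicts the choice of $w$. ∎

**Proof of Theorem A when there is a good point.** The bijection of trees was constructed above. A conjugacy $\theta$ takes $u_1(\alpha)$ to $u_2(\alpha)$, so it induces $\phi$. Then $\hat c=\theta c=c^*$ at every corner of a periodic lozenge, and all signs agree.

Conversely, suppose that all signs agree. By Lemma 10, no lozenge is flipped. Define $\theta(w\cap k)=\phi w\cap\phi k$ on the crossing points of $\Gamma_1$. By Proposition 11 for $\phi$ and $\phi^{-1}$, it extends to a homeomorphism $k\to\phi k$ for every $k\in\Gamma_1$.

Every regular point lies inside a rectangle bounded by four leaves of $\Gamma_1$, and their images also bound a rectangle. The product of the homeomorphisms on two adjacent sides extends $\theta$ over this rectangle. The same holds for $\theta^{-1}$. So $\theta$ extends to an equivariant, foliation-preserving homeomorphism between the sets of regular points.

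This homeomorphism extends to the end compactifications of these sets, which are the spheres $P_i\cup\{\infty\}$. If there are singular points, there are infinitely many by Lemma 2, so $\infty$ is the only non-isolated end. Thus $\infty$ maps to $\infty$, and we obtain a conjugacy $P_1\to P_2$. ∎

## 6. Planes without good points

A plane is *skew* if its vertical leaf space can be identified with $\mathbb R$ so that $k\mapsto N(k)$ is a bijection from the horizontal leaves to the open intervals of length one. Its points are then the pairs $(x,I)$ with $x\in I$ and $|I|=1$. Its lozenges do not share sides, so it has no trees.

**Proposition 12.** *A nontrivial plane with an Anosov-like action and no good point is skew.*

*Proof.* Use compass directions in rectangles. Say that NE is *blocked* at a regular point $x$ if one can move east from $x$ to a point $y$, and north from $x$ to a point $z$, avoiding singular points, so that $v(y)$ misses $h(z)$. Define the other three directions similarly. Being blocked is an open condition. A periodic point at which all four directions are blocked is good.

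If NE is blocked somewhere in an open rectangle $R$, it is blocked on a dense subset of $R$. Indeed, let it be blocked at a periodic point $p\in R$, and let $q\in R$ be periodic. Pure elements at $p$ and at $q$ move the point $v(p)\cap h(q)$ arbitrarily close to $p$ and to $q$ respectively, preserving directions.

So blocked directions propagate along chains of rectangles. If all four occurred, four open dense sets would intersect, and (A3) would give a good point. This rules out two configurations.

*Singular points.* Near a singular point, the direction facing it is blocked. Four consecutive sectors give all four directions.

*Non-separated leaves.* Say $l_1,l_2$ are vertical and non-separated, and $w$ is a leaf just west of both. By (A5), some $g$ is pure at points $c_1\in l_1$ and $c_2\in l_2$. We may assume that $g$ moves $w$ east, so it is positive at both. Then $h(c_1)$ and $h(c_2)$ are repelling ends of the interval of horizontal leaves between them. This interval contains an attracting fixed leaf $h(c)$, with $g$ negative at $c$. Since $g$ moves $w$ east, $c$ lies west of $w$. Leaves through distinct fixed points are disjoint. So NW and SW are blocked at $w\cap h(c)$, while NE and SE are each blocked at one of the points $w\cap h(c_i)$.

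Thus both leaf spaces are lines, and $P$ is an open subset of their product $\mathbb R^2$ whose slices are intervals. Some direction, say SW, is nowhere blocked. Hence the lower end $\lambda(x)$ of the vertical slice at $x$ and the left end $\mu(y)$ of the horizontal slice at $y$ are non-decreasing functions.

These functions are equivariant under the group generated by pure elements, which acts minimally on both lines by Lemma 2. By minimality, each function is either identically $-\infty$, or is finite with dense image and no interval of constancy. In the second case it is a homeomorphism.

Let $g$ be pure at $(x,y)\in P$. If the vertical slice at $x$ has a finite end $y'$, then (A1) gives a fixed point $(x',y')\in P$, and shows that $(x',y)\notin P$.

If $\lambda\equiv\mu\equiv-\infty$, then $P$ is closed under decreasing either coordinate, so there is no such $y'$. Then (A3) gives $P=\mathbb R^2$, which is excluded.

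So say $\lambda$ is a homeomorphism, and take $y'=\lambda(x)$. Then $\lambda(x')<y'$ gives $x'<x$. Hence $\mu(y)\ge x'$, and $\mu$ is a homeomorphism too. Choose coordinates with $\lambda=\mathrm{id}$. The horizontal slice at $y$ contains all $x<y$ close to $y$, because $(y,y+\varepsilon)\in P$ for some $\varepsilon>0$ and $P$ is open. So this slice is $(\mu(y),y)$. Finally, conjugate $\mu$ to $y\mapsto y-1$. ∎

**Proof of Theorem A when neither plane has a good point.** Both planes are skew. Let $G^+$ be the subgroup acting on the vertical leaf space by increasing maps. It commutes with $x\mapsto x+1$ and acts minimally by Lemma 2. An element of $G^+$ that moves some point by more than $1$ is not in $\mathcal P$, while every element outside $G^+$ is in $\mathcal P$. So $g\notin G^+$ if and only if $gf^2\in\mathcal P$ for all $f\in G$. Hence $G^+$ is the same for both actions.

Choose $\gamma\ne1$ in $\mathcal P$, outside $G^+$ if possible, and a fixed point $(p_i,I_i)$ of $\gamma$ in each plane. Name the foliations so that $\alpha=\gamma^2$ is positive at both. Then $\alpha$ attracts $I_i$ to $p_i$.

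Let $g\in G^+$ and let $n$ be large. If $gp_i\in I_i$, then $g\alpha^n\in\mathcal P$ by Lemma 4(a). If $gp_i\notin\bar I_i$, then $g\alpha^n$ moves a point near one end of $I_i$ by more than $1$, so $g\alpha^n\notin\mathcal P$. Therefore, for $f,g\in G^+$,
$$gp_1\in fI_1\Rightarrow gp_2\in f\bar I_2,\qquad gp_2\in fI_2\Rightarrow gp_1\in f\bar I_1.\tag{4}$$

Moreover, for $f\in G^+$ the interval $fI_1$ determines $fI_2$. Indeed, if $fI_1=I_1$, then $f\in\mathcal P$, and $f$ commutes with $\alpha$ by Lemma 1. On the second line, $f$ is increasing, has a fixed point, and permutes the closed discrete set $\operatorname{Fix}(\alpha)\supset\partial I_2$. So it fixes that set pointwise.

Let $Z\subset\mathbb R^2$ be the closure of $G\cdot(p_1,p_2)=G^+\cdot(p_1,p_2)$. By (4), both projections of $Z$ are proper, and by minimality they are onto.

Suppose $(x,y),(x,y')\in Z$ with $y\ne y'$. Infinitely many intervals $fI_2$ contain $y$ and have closure missing $y'$. For each of them, (4) gives $x\in\partial(fI_1)$. But only two unit intervals end at $x$, and $fI_1$ determines $fI_2$. This is a contradiction.

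By symmetry, $Z$ is the graph of a $G$-equivariant homeomorphism $\theta$. For $g\in G^+$, it maps the set $gp_1+\mathbb Z$ of attracting fixed points of $g\alpha g^{-1}$ onto $gp_2+\mathbb Z$. By density, $\theta$ permutes the unit intervals. So $(x,I)\mapsto(\theta x,\theta I)$ is the required conjugacy. ∎

## 7. Flows

We use the following standard results, which predate [BFM]. Several were first stated for Anosov flows; see [BM2] for the pseudo-Anosov setting.

- **(E1)** The orbit space of a pseudo-Anosov flow is a bifoliated plane [Ba, Fe1, FM]. An element of $\pi_1M$ has a fixed point there exactly when it represents a power of a periodic orbit. If the flow is transitive, the action is Anosov-like. Here (A5) is [Fe2, Theorem D] and (A6) is [Fe3, Proposition 4.4].
- **(E2)** If there is a $\Theta$-equivariant homeomorphism between two orbit spaces preserving the pair of foliations, then there is an orbit equivalence inducing $\Theta$ [Ba, Théorème 3.4].
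- **(E3)** A non-transitive pseudo-Anosov flow on a closed orientable 3-manifold has an embedded incompressible transverse torus disjoint from all periodic orbits ([Br]; [Mo, proof of Proposition 2.7]).
- **(E4)** A flow with trivial orbit space is orbit equivalent to the suspension of a linear Anosov map [Ba, Théorème 2.7]. Every pseudo-Anosov flow on the same manifold is then also such a suspension [Pl, BaFe].

**Proof of Theorem B.** Necessity is clear. For sufficiency, say $\psi_1$ is transitive. Let $G=\pi_1M$ act on the orbit spaces $P_1$ and $P_2$, on the second through $\Theta$. By (E1), the two actions have the same set $\mathcal P$.

We first show that $\psi_2$ is transitive. Suppose not, and apply (E3) in the orientation cover. A subgroup $G'$ of index at most two then acts on the Bass–Serre tree of the torus, with abelian edge stabilizers and no global fixed vertex. Every element of $\mathcal P\cap G'$ fixes a vertex.

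For a closed rectangle $R\subset P_1$, let $S_R$ be the set of elements of $G'$ that are positive at an interior point of $R$. They map the interval of vertical leaves through $R$ into itself, so their products lie in $\mathcal P$. By Serre's lemma [Se, I.6.5], finitely many elements have a common fixed vertex if they and their pairwise products each fix a vertex. This applies to every finite subset of $S_R$.

Take $\alpha,\beta\in S_R$, positive at points $a,b\in R$ on different vertical leaves. They do not commute, since $\alpha v(b)$ crosses a ray at $b$ and so is not fixed by $\beta$. Hence they fix no common edge, and $S_R$ has exactly one common fixed vertex.

This vertex does not change when $R$ shrinks. Since the regular points form a connected set, it is independent of $R$. It is therefore fixed by $G'$, a contradiction.

So both actions are Anosov-like. If both planes are nontrivial, Theorem A and (E2) finish the proof.

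Otherwise both flows are suspensions, by (E4). Write $G=K\rtimes\langle t\rangle$, where $K\cong\mathbb Z^2$ is the fiber group, which is unique because $b_1(M)=1$. In each plane, $K$ acts as a lattice of translations, and $t$ acts as a hyperbolic affine map whose eigendirections give the foliations. The affine map that matches the fixed points of $t$ and the actions of $K$ is a conjugacy. Now apply (E2). ∎

For $\Theta=\mathrm{id}$, the orbit equivalence is homotopic to the identity. It is then isotopic to the identity, because homotopic homeomorphisms of a closed aspherical 3-manifold are isotopic. This gives the isotopy version stated in [BFM].
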